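# Regular delta-matroids have finitely many excluded minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tutte characterized regular matroids by three excluded minors. We prove that regular even delta-matroids also have finitely many excluded minors. Equivalently, only finitely many graphs are pivot-minor-minimal without a principally unimodular orientation. The main step shows that every such graph has rank-width at most 16. The proof glues representations of minors over the basis polytope, using the polyhedral approach to homotopy theorems of Ding and Kim.

## 1. Introduction

A real matrix is *principally unimodular* (PU) if all its principal minors are $0$ or $\pm1$. A simple graph $G$ is *PU-orientable* if its adjacency matrix can be signed to give a skew-symmetric PU matrix.

Let $D(G)$ be the family of sets $S\subseteq V(G)$ for which the adjacency matrix of $G[S]$ is nonsingular over $\mathbb F_2$. The *binary* even delta-matroids are the families $D(G)$ and their twists, that is, their translates under symmetric difference. They are *regular* when $G$ is PU-orientable. The regular ones are exactly the even delta-matroids representable by skew-symmetric matrices over every field [G95].

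Minors of $D(G)$ correspond to pivot-minors of $G$. An *obstruction* is a graph that is not PU-orientable but whose proper pivot-minors all are. The problem is to extend Tutte's theorem by describing the obstructions; see [BCG, GO].

**Previous results.**

- A bipartite graph is PU-orientable exactly when it is a fundamental graph of a regular matroid. So Tutte's theorem [T], first proved with his homotopy theorem, settles the bipartite case.
- Bouchet [B] proved that circle graphs are PU-orientable. Geelen and Oum [GO] found the 15 excluded pivot-minors for this smaller class.
- Bouchet and Duchamp [BD] found the excluded minors for binary delta-matroids. Geelen [G97] solved the analogous signing problem for symmetric matrices.
- Bouchet, Cunningham and Geelen [BCG] described all PU-orientations of a graph. Unlike totally unimodular signings, they need not be unique up to scaling.

To my knowledge, no bound was known on the number, size or rank-width of the obstructions. Finiteness would follow from the conjecture that graphs are well-quasi-ordered by pivot-minors, which is open (see [CKK]).

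**New results.**

**Theorem 1.** *Every obstruction has rank-width at most 16.*

**Theorem 2.** *Up to isomorphism there are finitely many obstructions. Hence an even delta-matroid is regular if and only if it has no minor in a certain finite list.*

The passage from Theorem 1 to Theorem 2 uses Oum's well-quasi-ordering theorem for bounded rank-width. It does not produce the list or a bound on the number of vertices.

**Method.** Ding and Kim [DK] derive the homotopy theorems of Maurer and Wenzel from two facts: the 2-skeleton of a polytope is simply connected, and the 2-faces of a basis polytope are small. We use this idea to construct a representation. If the rank-width is large, fourteen single-element minors cover the basis polytope with large overlaps. After corrections, their representations determine a sign on each edge of the polytope. These signs multiply to $1$ around every 2-face, so they come from signs on the vertices. Two of the corrections use the same principle on a cross-polytope.

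## 2. Tools

### Bases and subcubes

Fix $G$ with linearly ordered vertex set $V$, and put $D=D(G)$. Its members are called *bases*, and all have even size. We identify subsets of $V$ with vectors $x\in\mathbb F_2^V$, so $+$ is symmetric difference.

For $B\in D$, let $G_B$ be the graph in which $ij$ is an edge when $B+\{i,j\}\in D$. The following facts are standard (see [G95, O08]).

- We have $D(G_B)=D+B$. The *pivot-minors* of $G$ are the induced subgraphs of the graphs $G_B$.
- Let $M$ be the adjacency matrix of $G_B$ over $\mathbb F_2$. The *cut-rank* $\rho(X)=\operatorname{rk}M[X,V\setminus X]$ does not depend on $B$. It is symmetric and submodular, and its branch-width is the *rank-width* of $G$.
- Every matrix $M$ satisfies

$$\operatorname{rk}M[I,J]+\operatorname{rk}M[I',J']\ge \operatorname{rk}M[I\cap I',J\cup J']+\operatorname{rk}M[I\cup I',J\cap J'].\tag{1}$$

The *subcube* through $B$ with *direction set* $S$ is $Q(B,S)=\{B+Z:Z\subseteq S\}$. For $B\in D$, its bases form the set $B+D(G_B[S])$. A *cell* is a subcube that contains a base and has $|S|\le4$.

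Two bases are *adjacent* if they differ in exactly two coordinates. By Pfaffian expansion, the bases in any subcube are connected under adjacency.

A function to $\mathbb F_2$ is *affine* on a set if it agrees there with a polynomial of degree at most one. For $Y\subseteq V$ put

$$e_Y=\sum_{i<j,\ i,j\in Y}x_ix_j .$$

Translation changes $e_Y$ by an affine function.

### The polyhedral principle

**Lemma 3** (after [DK]). *Let $\gamma$ assign an element of $\mathbb F_2$ to each edge of a polytope, with sum zero around every 2-face. Then there is a function $f$ on the vertices with $\gamma(ab)=f(a)+f(b)$ for every edge $ab$.*

*Proof.* The polytope is contractible and is obtained from its 2-skeleton by attaching faces of dimension at least three. So the 2-skeleton is simply connected, and $\gamma$ sums to zero on every closed walk. Define $f$ by summing $\gamma$ along walks from a fixed vertex. ∎

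We apply this to two polytopes.

- **The basis polytope** $\operatorname{conv}D\subseteq\mathbb R^V$. Its edges are the pairs of adjacent bases, and its 2-faces are triangles or squares [DK, §4]. A closed walk of length at most four changes at most four coordinates. So the vertices of each 2-face lie in a cell.
- **The cross-polytope** on a set $W$ with $|W|\ge3$. Its vertices are the *literals* "$x_w=a$", with $w\in W$ and $a\in\mathbb F_2$. Literals on distinct elements are *compatible*. The edges are the compatible pairs, and the 2-faces are the compatible triples.

### Signings

The *Wick equations* for a function $\varphi$ from a subcube $Q$ to $\mathbb Q$ are

$$\sum_{k=1}^m(-1)^k\varphi(I+\{v_k\})\,\varphi(J+\{v_k\})=0,\qquad I,J\in Q,\quad I+J=\{v_1<\dots<v_m\}.$$

They are preserved by translation and by restriction to subcubes. We use two known facts.

- **(W1)** The solutions with $\varphi(\emptyset)=1$ are exactly the functions $S\mapsto\operatorname{Pf}A[S]$ with $A$ skew-symmetric [W93; see BJ].
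- **(W2)** If the support of $\varphi$ is an even delta-matroid, the equations with $m=4$ imply all the others [BJ].

A *signing* of $D\cap Q$ is a map $f:D\cap Q\to\mathbb F_2$ such that $(-1)^f$, extended by zero to $Q$, satisfies the Wick equations.

By (W1), $G_B[S]$ is PU-orientable if and only if $D\cap Q(B,S)$ has a signing. By (W2), a function on $D$ is a signing if its restriction to the bases of every cell is one.

Adding a constant, a coordinate $x_i$, or $e_V$ to a signing gives a signing. In matrix terms, the last two operations negate row and column $i$, or negate the whole matrix.

### Cuts of rank one

Let $A$ be skew-symmetric over a field, and let $(X,Y)$ partition its indices with $A[X,Y]=pq^{\mathsf T}$. For $S\subseteq X$ and $S'\subseteq Y$ of equal parity,

$$\operatorname{Pf}A[S\cup S']=\begin{cases}\pm\operatorname{Pf}A[S]\operatorname{Pf}A[S'],&|S|\text{ even},\\ \pm\operatorname{Pf}A[S\cup\{y\}]\operatorname{Pf}A[S'\cup\{i\}]/A_{iy},&|S|\text{ odd}.\end{cases}\tag{2}$$

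Here $i\in X$ and $y\in Y$ satisfy $A_{iy}\ne0$, and the signs depend only on the index sets. If $A[X,Y]=0$, the odd case gives zero.

To verify (2), treat the entries of $A[X]$, $A[Y]$, $p$ and $q$ as indeterminates. The Pfaffians are the coefficients of

$$\exp(\omega_X+\omega_Y+p\wedge q)=\exp(\omega_X)\exp(\omega_Y)(1+p\wedge q),$$

where $\omega_X$ and $\omega_Y$ are the 2-forms of the diagonal blocks. This also shows that negating the block $A[Y]$ multiplies $\operatorname{Pf}A[Z]$ by

$$(-1)^{\lfloor|Z\cap Y|/2\rfloor}=(-1)^{e_Y(Z)}.\tag{3}$$

Call $G$ *prime* if it is connected and $\rho(X)\ge2$ whenever $2\le|X|\le|V|-2$.

**Lemma 4** (cf. [BCG]). *Every obstruction is prime.*

*Proof.* Components can be oriented separately, so an obstruction is connected. Suppose $(X,Y)$ partitions $V$ with $|X|,|Y|\ge2$ and $\rho(X)=1$. Choose an edge $iy$ with $i\in X$ and $y\in Y$. Take PU-orientations of the proper subgraphs $G[X\cup\{y\}]$ and $G[Y\cup\{i\}]$, both with $A_{iy}=1$. Put $A_{ab}=A_{ay}A_{ib}$ for $a\in X$ and $b\in Y$. By (2), this is a PU-orientation of $G$, a contradiction. ∎

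**Lemma 5.** *Let $B\in D$. The sum of two signings of $D\cap Q(B,S)$ has the form $\ell+\sum_t e_{Y_t}$, where $\ell$ is affine and each $Y_t\subseteq S$ has cut-rank at most one in $G_B[S]$.*

*Proof.* This is essentially the theorem of [BCG]. We derive it from [CGGR, Theorem 1.1], which states the following. Two irreducible matrices over a field with equal principal minors are related by a sequence of operations

$$\begin{pmatrix}M&pq^{\mathsf T}\\uv^{\mathsf T}&N\end{pmatrix}\longmapsto\begin{pmatrix}M&pu^{\mathsf T}\\qv^{\mathsf T}&N^{\mathsf T}\end{pmatrix},$$

followed by a diagonal similarity and possibly a transposition.

Translate $B$ to $\emptyset$ and add constants so that both signings vanish there. They give two PU-orientations of $G_B[S]$ with equal principal minors. Reduce these modulo 3 and apply the theorem to each component.

For a skew-symmetric matrix over $\mathbb F_3$, the displayed operation negates $N$, up to conjugation by a diagonal $\pm1$ matrix. It therefore preserves skew-symmetry and support. A rank-one block has rectangular support, so the cut has cut-rank one in the graph. Transposing a component negates it, and a component has cut-rank zero.

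By (3), each negation adds some $e_{Y_t}$ to the signing. Each diagonal conjugation adds a linear function. ∎

### Shortening paths and cycles

Let $v_1,v_2,v_3,v_4$ be consecutive on an induced path of $G_B$, or on an induced cycle of length at least five. Put $B'=B+\{v_2,v_3\}$. Two other vertices $a,b$ are adjacent in $G_{B'}$ exactly when $G_B[\{v_2,v_3,a,b\}]$ has an odd number of perfect matchings. So replacing $v_1v_2v_3v_4$ by the edge $v_1v_4$ gives an induced path or cycle of $G_{B'}$. We call this *shortening*.

**Lemma 6.** *Let $B\in D$.*

*(a) If distinct vertices $i,j$ lie in one component of $G_B-T$, then $ij$ is an edge of $G_{B'}$ for some base $B'$ agreeing with $B$ on $T$.*

*(b) If $G_B$ has an induced odd cycle with at most two vertices in $T$, then $G_{B'}$ has a triangle for some base $B'$ agreeing with $B$ on $T$.*

*Proof.* (a) Shorten an induced path from $i$ to $j$ in $G_B-T$ until it has length one or two. If it is $ikj$, add $\{i,k\}$ to the current base.

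(b) While the cycle has length at least five, it has two consecutive vertices outside $T$. Shorten there. ∎

If $S$ is a triangle of $G_B$, the four bases in $Q(B,S)$ form a *tetrahedron* with direction set $S$. Over a tetrahedron, every affine function sums to $0$, while $e_Y$ sums to $1$ exactly when $|Y\cap S|\ge2$.

If $G_B$ is bipartite with a side $V_1$, then $e_V(Z)\equiv|Z|/2=|Z\cap V_1|$ for all $Z\in D(G_B)$. Together with Lemma 6(b), this gives, for every $B\in D$,

$$G_B\text{ is bipartite}\iff e_V\text{ is affine on }D.\tag{4}$$

The next lemma is in the spirit of Wenzel's work on Tutte groups [W96].

**Lemma 7.** *If $h:D\to\mathbb F_2$ is affine on the bases of every cell, then $h$ is affine.*

*Proof.* Give the edge $ij$ of $G_B$ the weight $h(B)+h(B+\{i,j\})$. We show by induction on length that every induced cycle of every $G_B$ has total weight zero.

For length at most four, use the cell through $B$ whose direction set is the cycle. Shorten a longer cycle as above. Each surviving edge $ab$ keeps its weight, by the cell $Q(B,\{v_2,v_3,a,b\})$. The new edge has the total weight of the three it replaces, by the cell $Q(B,\{v_1,v_2,v_3,v_4\})$. This completes the induction.

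Induced cycles generate the cycle space, so the weights on $G$ have the form $\ell_i+\ell_j$. After adding an affine function, $h$ therefore vanishes at $\emptyset$ and at all adjacent bases.

Suppose $h$ vanishes at a base $B$ and its neighbours. If $B+S$ is a base with $|S|=4$, then $G_B[S]$ has a perfect matching $\{ij,kl\}$, and

$$h(B+S)=h(B)+h(B+\{i,j\})+h(B+\{k,l\})=0.$$

So each neighbour of $B$ has the same property as $B$. By connectivity, $h=0$. ∎

## 3. Seven coordinates in general position

Throughout Sections 3 and 4, **$G$ is prime and has rank-width at least 17.**

By tangle duality [RS, GGRW], there is a family $\mathcal T$ of sets of cut-rank at most 16 such that:

- if $\rho(X)\le16$, then $X$ or $V\setminus X$ belongs to $\mathcal T$;
- no three members of $\mathcal T$, not necessarily distinct, cover $V$;
- no set $V\setminus\{v\}$ belongs to $\mathcal T$.

Following [GGRW], define

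$$r(S)=\min\bigl(\{17\}\cup\{\rho(X):S\subseteq X\in\mathcal T\}\bigr).$$

The first two axioms give the following.

> **(∗)** If $X$ lies in the union of two members of $\mathcal T$, then $r(X)\le\rho(X)$. If also $\rho(X)\le16$, then $X\in\mathcal T$.

The function $r$ is monotone, with $r(\emptyset)=0$ and $r(\{v\})\le1$. It is submodular, by (∗) and the submodularity of $\rho$. So it is the rank function of a matroid of rank 17 on $V$. Since $G$ is prime, every pair has rank two. *Independence* and *span* will refer to this matroid.

Say that $T$ is *free over* $S$ if $r(S\cup T)=r(S)+|T|$. This implies $S\cap T=\emptyset$, and it passes to subsets of $S$ and of $T$.

For an assignment $\sigma:T\to\mathbb F_2$, let $D_\sigma$ be the set of bases extending $\sigma$. If $B\in D_\sigma$, let $\rho_\sigma$ be the cut-rank function of $G_B-T$, which does not depend on the choice of $B$. For $X\subseteq V\setminus T$,

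$$\rho(X\cup T)\le\rho_\sigma(X)+|T|.\tag{5}$$

Call $X\subseteq V\setminus T$ *$\sigma$-small* if $\rho_\sigma(X)\le1$ and $X\cup T\in\mathcal T$.

**Lemma 8.** *Let $\sigma$ be an assignment on an independent set $T$ with $|T|\le15$. Then $D_\sigma\neq\emptyset$, and the following hold.*

*(a) If $\rho_\sigma(X)\le1$, then $X$ or $V\setminus(T\cup X)$ is $\sigma$-small.*

*(b) If $X$ is $\sigma$-small, then $r(X\cup T)\le|T|+\rho_\sigma(X)$. If also $T$ is free over $S$, then $|X\cap S|\le\rho_\sigma(X)$.*

*(c) If $T$ is free over $\{i,j\}$ and $B\in D_\sigma$, then $i$ and $j$ lie in one component of $G_B-T$.*

*Proof.* First assume $D_\sigma\ne\emptyset$.

(a) Put $Y=V\setminus(T\cup X)$. By (5), both $X\cup T$ and $Y\cup T$ have cut-rank at most 16. If neither is in $\mathcal T$, then $X,Y\in\mathcal T$. Since $r(T)<17$, some member of $\mathcal T$ contains $T$. These three members cover $V$, a contradiction.

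(b) The first inequality follows from (5). Freeness then gives $r(X\cap S)\le\rho_\sigma(X)\le1$, and sets of size at most two are independent.

(c) The component $X$ containing $i$ has $\rho_\sigma(X)=0$, so it is not $\sigma$-small, by (b). Its complement in $V\setminus T$ is therefore $\sigma$-small, and avoids $j$ by (b).

Now we prove $D_\sigma\ne\emptyset$ by induction on $|T|$. Take $u\in T$ and a base $B$ agreeing with $\sigma$ on $T\setminus\{u\}$. Choose $y$ outside the span of $T$. By (c), applied to $T\setminus\{u\}$ and $\{u,y\}$, the vertex $u$ has a neighbour $v\notin T$ in $G_B$. One of $B$ and $B+\{u,v\}$ lies in $D_\sigma$. ∎

An assignment $\sigma$ on a triple $T$ is *good* if $D_\sigma$ contains a tetrahedron with direction set $S$ such that $T$ is free over $S$.

**Lemma 9.** *There is an independent set $U\cup\{o\}$, with $|U|=7$ and $o\notin U$, such that either $G$ is bipartite or every assignment on a triple of $U$ is good.*

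*Proof.* Take an independent set $U_0\cup\{o\}$ of size 17, with $|U_0|=16$. We may assume that $G$ is not bipartite.

Suppose $U_0$ contains disjoint triples $T_1,\dots,T_4$ carrying assignments $\sigma_1,\dots,\sigma_4$ that are not good. By Lemma 8, some base $B$ extends all four. By (4), $G_B$ has an odd cycle. By Lemma 8(c), for each $u\in U_0$ there is a path $P_u$ in $G_B$ from $o$ to $u$ that meets $U_0$ only in $u$.

If the odd cycle has at least three vertices in $U_0$, cut it into arcs at those vertices. Close each arc, with ends $u$ and $u'$, using $P_u$ and $P_{u'}$. Each of these paths is used twice, so one of the resulting closed walks has odd length. In all cases, then, $G_B$ has an induced odd cycle with at most two vertices in $U_0$.

Lemma 6(b) gives a base $B'$ agreeing with $B$ on $U_0$, and a triangle $S$ of $G_{B'}$. If no $T_k$ were free over $S$, submodularity would give

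$$12\le r(S\cup T_1\cup\dots\cup T_4)\le r(S)+4\cdot2\le11.$$

So some $T_k$ is free over $S$. The tetrahedron in $Q(B',S)$ then shows that $\sigma_k$ is good, a contradiction.

Hence a maximal family of disjoint triples carrying assignments that are not good covers at most nine elements of $U_0$. Choose $U$ among the remaining elements. ∎

## 4. Gluing

Fix $U$ and $o$ as in Lemma 9. All literals below are on elements of $U$. Juxtaposition denotes the union of compatible literals.

**Proposition 10.** *If $D_\sigma$ has a signing $f_\sigma$ for each of the fourteen literals $\sigma$, then $D$ has a signing.*

Two of these signings can differ on their overlap in three ways: by negation of the whole matrix, by negation of small blocks, and by affine terms. Steps 1–3 deal with these in turn.

### Step 1: Negation of the whole matrix

Let $\sigma,\tau$ be compatible literals on $u,w$. If $(Y,Y')$ partitions $V\setminus\{u,w\}$, then $e_V+e_Y+e_{Y'}$ is affine on $D_{\sigma\tau}$. Indeed, up to affine terms it equals $\bigl(\sum_{i\in Y}x_i\bigr)\bigl(\sum_{i\in Y'}x_i\bigr)$, and the two factors differ by a constant because all bases are even.

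By Lemmas 5 and 8(a), we can therefore fix, for each unordered compatible pair, an expression

$$f_\sigma+f_\tau=\text{affine}+\varepsilon_{\sigma\tau}e_V+q_{\sigma\tau}\quad\text{on }D_{\sigma\tau}.$$

Here $\varepsilon_{\sigma\tau}\in\mathbb F_2$, and the formal polynomial $q_{\sigma\tau}$ is a sum of terms $e_Y$ with $Y$ $\sigma\tau$-small.

If $G$ is bipartite, we can take every $\varepsilon_{\sigma\tau}=0$, by (4).

Otherwise, let $\sigma,\tau,\pi$ be compatible. Add their three expressions and sum over the tetrahedron supplied by Lemma 9. Each small set $Y$ meets its direction set at most once, by Lemma 8(b). Hence

$$\varepsilon_{\sigma\tau}+\varepsilon_{\tau\pi}+\varepsilon_{\sigma\pi}=0.$$

Lemma 3, on the cross-polytope on $U$, gives $\varepsilon_{\sigma\tau}=\varepsilon_\sigma+\varepsilon_\tau$. Replace each $f_\sigma$ by the signing $f_\sigma+\varepsilon_\sigma e_V$.

In both cases we now have

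$$f_\sigma+f_\tau=\text{affine}+q_{\sigma\tau}\quad\text{on }D_{\sigma\tau}.\tag{6}$$

Moreover, by Lemma 8(b),

$$\text{if }x_ix_j\text{ occurs in }q_{\sigma\tau},\text{ then }\{i,j,u,w\}\text{ is dependent.}\tag{7}$$

### Step 2: Negation of small blocks

Fix a literal $\sigma$ on $u$. Every singleton in $V\setminus\{u\}$ is $\sigma$-small, by (∗). By Lemma 8(b), every nonempty $\sigma$-small set $X$ satisfies

$$\rho_\sigma(X)=1,\qquad r(X\cup\{u\})=2.\tag{8}$$

Suppose two $\sigma$-small sets $X,X'$ intersect. Then $\rho_\sigma(X\cap X')\ge1$, since otherwise (5) and (∗) would make $X\cap X'$ a $\sigma$-small set violating (8). By submodularity, $\rho_\sigma(X\cup X')\le1$, so $X\cup X'$ is $\sigma$-small by (∗).

Thus the maximal $\sigma$-small sets partition $V\setminus\{u\}$. Call them *pieces*. For a quadratic polynomial $q$, let $q[X]$ be the sum of its monomials $x_ix_j$ with $i,j\in X$.

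**Claim A.** *Let $\tau$ be a literal on an element $w$ that is free over $\{i,j,u\}$. If $x_ix_j$ occurs in $q_{\sigma\tau}$, then $i$ and $j$ lie in the same piece.*

*Proof.* Some $\sigma\tau$-small set $Y$ contains $i$ and $j$. Choose $Z\in\mathcal T$ containing $\{i,j,u\}$ with $\rho(Z)=r(\{i,j,u\})$. Then $w\notin Z$ and $r(Z\cup\{w\})\ge\rho(Z)+1$.

Put $R=Y\cup Z\cup\{w\}$. It is the union of $Y\cup\{u,w\}$ and $Z$, which both belong to $\mathcal T$. So (∗) gives $\rho(R)\ge r(R)\ge\rho(Z)+1$.

Let $M$ be the adjacency matrix of $G_B$ for some $B\in D_{\sigma\tau}$. Apply (1) to $M[Y,V\setminus(Y\cup\{u,w\})]$ and $M[Z,V\setminus Z]$. This gives

$$\begin{aligned}1+\rho(Z)&\ge\rho_\sigma(Y\cap Z)+\operatorname{rk}M[Y\cup Z,V\setminus R]\\&\ge\rho_\sigma(Y\cap Z)+\rho(R)-1\\&\ge\rho_\sigma(Y\cap Z)+\rho(Z).\end{aligned}$$

So $\rho_\sigma(Y\cap Z)\le1$. By (∗), $Y\cap Z$ is $\sigma$-small, and it contains $i$ and $j$. ∎

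**Claim B.** *Let $X$ be a piece. Let $\tau,\pi$ be literals on elements $w,w'$, each of which is free over $X\cup\{u\}$. Then $p=q_{\sigma\tau}[X]+q_{\sigma\pi}[X]$ is affine on $D_\sigma$.*

*Proof.* First suppose that $w\ne w'$ and that $\{w,w'\}$ is free over $X\cup\{u\}$. Choose $y$ outside the span of $X\cup\{u,w,w'\}$. Then $\{i,y,u,w,w'\}$ is independent for every $i\in X$.

Fix $i\in X$. By Lemmas 8(c) and 6(a), there is $B\in D_{\sigma\tau\pi}$ such that $iy$ is an edge of $G_B$. Put $Q=Q(B,X\cup\{y\})$. By (6), the sum $q_{\sigma\tau}+q_{\sigma\pi}+q_{\tau\pi}$ is affine on $D\cap Q$. We sort its monomials.

- A monomial with a variable outside $X\cup\{y\}$ is affine on $Q$.
- By (7), none of the three polynomials contains $x_jx_y$ with $j\in X$.
- By (7), $q_{\tau\pi}[X]=0$.

So $p$ is affine on $D\cap Q$. As all bases are even, we can eliminate $x_y$. Hence $p$ agrees on $D\cap Q$ with an affine function of the coordinates in $X$ alone.

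Now let $B+S\in D_\sigma$. Since $\rho_\sigma(X)=1$, we can apply (2) over $\mathbb F_2$ to $G_B-u$. It shows that $B+(S\cap X)$ or $B+(S\cap X)+\{y\}$ is a base. So every member of $D_\sigma$ agrees on $X$ with a member of $D\cap Q$. Therefore $p$ is affine on $D_\sigma$.

In general, $X\cup\{u,w,w'\}$ has rank at most four. Choose $w''\in U$ outside its span, and use the first case to compare each of $\tau,\pi$ with one literal on $w''$. ∎

For each piece $X$, choose a literal $\tau_X$ on an element free over $X\cup\{u\}$. Define

$$g_\sigma=f_\sigma+\sum_X q_{\sigma\tau_X}[X]\quad\text{on }D_\sigma.$$

Do this for every literal $\sigma$.

**Claim C.** *(i) If $Q$ is a cell on which $\sigma$ holds, then $g_\sigma$ restricts to a signing of $D\cap Q$.*

*(ii) For compatible $\sigma,\sigma'$, the function $g_\sigma+g_{\sigma'}$ is affine on $D_{\sigma\sigma'}$.*

*Proof.* Let $Q$ be a cell on which $\sigma$ holds, with direction set $S$. Let $w\in U$ be free over $S\cup\{u\}$. Since $w\notin S$, one literal $\tau$ on $w$ holds throughout $Q$.

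By (8), each piece meeting $S$ lies in the span of $S\cup\{u\}$. So Claim B applies to that piece and to $\tau,\tau_X$. Write $\equiv$ for equality on $D\cap Q$ up to affine functions. By (6) and Claims A and B,

$$f_\sigma+f_\tau\equiv q_{\sigma\tau}[S]\equiv\sum_{X\cap S\ne\emptyset}q_{\sigma\tau}[X]\equiv\sum_{X\cap S\ne\emptyset}q_{\sigma\tau_X}[X]\equiv f_\sigma+g_\sigma.$$

Thus $g_\sigma\equiv f_\tau$. A suitable $w$ exists because $r(S\cup\{u\})\le5<|U|$. This proves (i).

For (ii), suppose that $\sigma'$, on $u'$, also holds on $Q$. Since $r(S\cup\{u,u'\})\le6<|U|$, we can choose $w$ free over this set. Then $g_\sigma\equiv f_\tau\equiv g_{\sigma'}$. As $Q$ was arbitrary, (ii) follows from Lemma 7, applied to $G_B-\{u,u'\}$ with $B\in D_{\sigma\sigma'}$. ∎

### Step 3: Linear terms

For each $i\in V\setminus\{o\}$, matroid augmentation gives a set $U_i\subseteq U$ of size six that is free over $\{i,o\}$. Put $U_o=U$. In every case $i\notin U_i$.

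For each compatible pair $\sigma,\tau$, fix an affine polynomial that represents $g_\sigma+g_\tau$ on $D_{\sigma\tau}$. Let $c_{\sigma\tau}(i)$ be the sum of its coefficients of $x_i$ and $x_o$. In particular, $c_{\sigma\tau}(o)=0$.

Let $i\ne o$, and let $\sigma,\tau,\pi$ be compatible literals on $U_i$. By Lemmas 8(c) and 6(a), $D_{\sigma\tau\pi}$ contains two bases $B$ and $B+\{i,o\}$. The three affine polynomials sum to zero at both, so

$$c_{\sigma\tau}(i)+c_{\tau\pi}(i)+c_{\sigma\pi}(i)=0.$$

Lemma 3, on the cross-polytope on $U_i$, gives values $c_\sigma(i)$ with

$$c_{\sigma\tau}(i)=c_\sigma(i)+c_\tau(i)\quad\text{for compatible literals on }U_i.\tag{9}$$

Set $c_\sigma(i)=0$ if $i=o$ or if $\sigma$ is not on $U_i$. Then (9) also holds for $i=o$. Define

$$h_\sigma=g_\sigma+\sum_{i\in V}c_\sigma(i)\,x_i.$$

### Step 4: Integration over the basis polytope

Let $B$ and $B'=B+\{i,j\}$ be adjacent bases. Choose $u\in U_i\cap U_j$. Since $u\ne i,j$, both bases satisfy the same literal $\sigma$ on $u$. Put

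$$\gamma(BB')=h_\sigma(B)+h_\sigma(B').$$

Another choice of $u$, with literal $\tau$, changes this value by

$$\sum_{k\in\{i,j\}}\bigl(c_{\sigma\tau}(k)+c_\sigma(k)+c_\tau(k)\bigr),$$

which is zero by (9). So $\gamma$ is well defined on the edges of $\operatorname{conv}D$.

Let $Q$ be a cell with direction set $S$. Each $U_i$ omits at most one element of $U$, so some $u\in U$ lies in $U_i$ for all $i\in S$. One literal $\sigma$ on $u$ holds throughout $Q$, and

$$\gamma(BB')=h_\sigma(B)+h_\sigma(B')\quad\text{for all adjacent }B,B'\in D\cap Q.\tag{10}$$

The vertices of each 2-face of $\operatorname{conv}D$ lie in a cell, so $\gamma$ sums to zero around it. By Lemma 3, there is $f:D\to\mathbb F_2$ with $\gamma(BB')=f(B)+f(B')$ on every edge.

For $Q$ and $\sigma$ as in (10), the function $f+h_\sigma$ is constant on the connected set $D\cap Q$. So $f$ differs there from $g_\sigma$ by an affine function. By Claim C(i), $f$ restricts to a signing of $D\cap Q$. This holds for every cell, so $f$ is a signing of $D$ by (W2). Proposition 10 is proved. ∎

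## 5. Proofs of the theorems

*Proof of Theorem 1.* Let $G$ be an obstruction. It is prime by Lemma 4. Suppose its rank-width is at least 17, and choose $U$ and $o$ by Lemma 9.

For each literal $\sigma$ on $u\in U$, the set $D_\sigma$ is a translate of $D(G_B-u)$ for some base $B$. The proper pivot-minor $G_B-u$ is PU-orientable, so $D_\sigma$ has a signing. By Proposition 10, $D$ has a signing. So $G$ is PU-orientable, a contradiction. ∎

*Proof of Theorem 2.* Oum [O08, O12] proved that, in every infinite sequence of graphs of bounded rank-width, some graph is isomorphic to a pivot-minor of a later one. If there were infinitely many obstructions, we could choose a sequence of them with strictly increasing numbers of vertices. By Theorem 1, one would be isomorphic to a proper pivot-minor of another, which is impossible.

Now let $N$ be a minor-minimal non-regular even delta-matroid. If $N$ is binary, it is a twist of $D(G)$ for an obstruction $G$. If not, it is an excluded minor for binary delta-matroids, because its proper minors are regular and hence binary. It then has at most four elements [BD]. So there are finitely many possibilities for $N$. ∎
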